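\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb{C}}}\def\RR{{\mathbb{R}}}\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}\def\ZZ{{\mathbb{Z}}}
\def\cD{{\mathcal{D}}}\def\cF{{\mathcal{F}}}\def\cK{{\mathcal{K}}}
\def\cO{{\mathcal{O}}}\def\cP{{\mathcal{P}}}\def\cU{{\mathcal{U}}}
\def\cV{{\mathcal{V}}}\def\cX{{\mathcal{X}}}
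\def\lra{\longrightarrow}

\title{Zero-cycles on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $X$ a prime Fano threefold of genus $g$ with a rational point, over a field of characteristic zero, we ask whether zero-cycles of large degree are rationally equivalent to effective ones, with a bound independent of the field. The analogous statement for del Pezzo surfaces is a theorem of Colliot-Th\'el\`ene. We prove that the answer is positive exactly when $g\ge 7$, and that the rational point is not needed for $g=7,8,10,12$. The proof uses the Mukai bundle and a Euclidean algorithm for semistable objects in its orthogonal, carried out over the field of definition of the cycle. For each $g\le 6$ we construct a counterexample from a Brauer class on a K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

In 1976, Coray proved that a smooth cubic surface over a perfect field, with a zero-cycle of degree one, has a closed point of degree $1$, $4$ or $10$ \cite{coray}. It is now known to have a rational point \cite{voisin-dp, as}. Colliot-Th\'el\`ene observed that Coray's method controls the whole Chow group: in characteristic zero, on a del Pezzo surface with a rational point, any zero-cycle whose degree exceeds an absolute constant is rationally equivalent to an effective cycle \cite{ct}. Voisin removed the hypothesis of a rational point, with the help of rank two vector bundles \cite{voisin-dp}.

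This raises the problem of deciding which Fano varieties of higher dimension behave in the same way. Voisin showed that such bounds do not exist in general, notably for quartic threefolds \cite{voisin-unb}. Here we solve the problem for prime Fano threefolds, that is, smooth Fano threefolds $X$ whose geometric Picard group is generated by $H=-K_X$. They form ten families, distinguished by the genus $g\in\{2,\ldots,10,12\}$, where $H^3=2g-2$.

\begin{theorem}\label{intro-main}
The following conditions on $g$ are equivalent.
\begin{enumerate}
\item There is an integer $N$ such that on any prime Fano threefold of genus $g$ with a rational point, over any field of characteristic zero, any zero-cycle of degree at least $N$ is rationally equivalent to an effective cycle.
\item $g\ge 7$.
\end{enumerate}
\end{theorem}

This combines Theorems \ref{uniform} and \ref{unbounded}. For $g=7$ and $g=12$, a threefold with a rational point is rational by a theorem of Kuznetsov and Prokhorov \cite{kp}, and (1) follows. A rational point does not imply rationality for $g=9$ and $g=10$ \cite{kp}. For $g=8$ the group $\CH_0$ need not be universally trivial even over $\CC$, since the very general member of the family is birational to a very general cubic threefold, to which \cite{egs} and \cite{voisin-cubic} apply.

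In four of the five families we can also treat threefolds without points.

\begin{theorem}\label{intro-pointless}
For $g=7,8,10,12$, assertion (1) holds without assuming that there is a rational point.
\end{theorem}

In particular these threefolds satisfy a bound of Coray type: their index is the greatest common divisor of the degrees of the closed points of degree at most $N+44$. We do not know whether Theorem \ref{intro-pointless} holds for $g=9$. Except for $g=12$, our proof does not give an explicit value of $N$.

\medskip
For $7\le g\le 10$ we work in the orthogonal of $\cO_X$ and of the Mukai bundle. By results of Kuznetsov, this category is geometrically either the derived category of a curve, or a Calabi--Yau category of fractional dimension $5/3$. As a consequence, semistable objects whose phases differ by less than $2/3$ can be merged into a single semistable object, over any field where they are defined (Proposition \ref{merge}). Since $2/3>1/2$, two objects whose central charges make an obtuse angle can be merged, and the result may be smaller than the object we started from. This bounds the Grothendieck group. Extensions of stable objects were used in a related way over $\CC$ by Li, Lin, Pertusi and Zhao, in order to prove that moduli spaces are non-empty and to compare their stable birational types \cite{llpz}.

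Passing from the Grothendieck group to zero-cycles requires some care at the prime $2$. When $X$ has no point of odd degree there is an obstruction in the third Galois cohomology group of the ground field. The Mukai bundle allows us to prove that this obstruction is a symbol, except in genus nine.

\medskip
Section 2 contains some reductions, and the facts we need about Mukai bundles over non-closed fields. It also settles the case of genus twelve. The Euclidean algorithm is the subject of section 3. In section 4 we return to Chow groups and prove the positive parts of both theorems. Section 5, which is independent of the others, constructs the counterexamples of genus at most six.

\section{The Mukai bundle}

All fields have characteristic zero, and $X$ denotes a prime Fano threefold of genus $g$ over a field $K$. Until the end of section 4 we suppose that $g\ge 7$, so that $H$ is very ample.

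\subsection{Bounded zero-cycles}
A class in $\CH_0$ is \emph{effective} if it is represented by an effective cycle. Its \emph{size} is the minimum of $\deg z^++\deg z^-$, over its representatives $z^+-z^-$ with $z^+$ and $z^-$ effective. The following notion is studied in \cite{voisin-unb}.

\begin{definition}
$\CH_0(X)$ is \emph{bounded} if there is an integer $N$ such that for any extension $L/K$, any class of degree at least $N$ in $\CH_0(X_L)$ is effective.
\end{definition}

When $K$ is finitely generated we fix an embedding $K\subset\CC$. An intermediate field $L$ will be called \emph{big} if $\CC$ is algebraic over $L$.

\begin{lemma}\label{big}
Let $K$ be finitely generated. Suppose that for each $d$, the sizes of the classes of degree $d$ in $\CH_0(X_L)$, for $L$ big, are bounded independently of $L$. Then $\CH_0(X)$ is bounded.
\end{lemma}

\begin{proof}
Let $x\in X_L$ be a closed point of degree $e$. Over $L(x)$, three general hyperplanes through the corresponding rational point cut a finite scheme on $X$. Pushing forward, we see that $eH^3-x$ is effective. So if $c$ bounds the sizes in degrees $0\le d<2g-2$, any class of degree at least $(2g-2)c$ over a big field is effective.

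A cycle over an arbitrary extension of $K$ is defined over a finitely generated extension $L_0$. Embed $L_0$ in $\CC$ over $K$ and adjoin a transcendence basis, which gives a big field. If the class becomes effective over this field, it does so over some $L_0(t_1,\ldots,t_k)$. It is then effective over $L_0$, because specialization preserves effectivity \cite[20.3]{fulton}.
\end{proof}

\begin{lemma}\label{generic}
Suppose that $\CH_0$ is bounded for every prime Fano threefold of genus $g$ over a finitely generated field. Then a single bound $N$ works for all prime Fano threefolds of genus $g$, over all fields. The same holds if we restrict on both sides to threefolds with a rational point.
\end{lemma}

\begin{proof}
The anticanonically embedded threefolds, with or without a marked point, are parametrized by a scheme of finite type over $\QQ$. Cut it into finitely many smooth integral strata, and let $N$ be a common bound for the fibers at their generic points. A threefold $X$ over $K$ gives a $K$-point of a stratum. Using \'etale coordinates and algebraically independent power series, we extend it to a $K[[t]]$-point that sends the generic point to the generic point of the stratum. Let $\cX$ be the resulting family. The specialization map $\CH_0(\cX_{K((t))})\to\CH_0(X)$ is surjective by Hensel's lemma, and it preserves degrees and effectivity.
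\end{proof}

\subsection{The Mukai models}\label{models}
For $7\le g\le 10$, the threefold $X_{\bar K}$ is a linear section of a homogeneous space $\Sigma$ \cite{mukai, bkm2}. The \emph{Mukai bundle} $\cU$ is the restriction of the tautological subbundle.
$$\begin{array}{c|cccc}
g & 7 & 8 & 9 & 10\\ \hline
\Sigma & OG_+(5,10) & G(2,6) & LG(3,6) & G_2/P\subset G(2,7)\\
\mathrm{rk}\,\cU & 5&2&3&2\\
h^0(\cU^\vee) & 10&6&6&7
\end{array}$$
The pair $(\cU,\cO)$ is exceptional \cite{kuz-v14, kuz-hyp}. By the Lefschetz theorem, over $\CC$ these threefolds are simply connected and their integral cohomology is torsion free.

The isomorphism class of $\cU$ is Galois invariant. For $g=8,9,10$ this follows from the uniqueness of Mukai bundles \cite{bkm1}. For $g=7$, the bundle $\cU(2H)$ is the normal bundle of $X$ in $\PP^8$, so $\cU$ is even defined over $K$. Pushing $\cU$ forward from a finite extension of $K$, we get a bundle $\cV$ on $X$ which is geometrically a sum of copies of $\cU$.

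Since $\cU$ is simple, the obstruction to descending it is a class $\alpha\in\Br(K)$. The index of $\alpha$ divides $h^0(\cU^\vee)$. Its order divides the rank of $\cU$, because $\det\cU$ descends. Hence $\alpha=0$ for $g=10$, and $\alpha$ is the class of a quaternion algebra for $g=8$. Note also that the map
\begin{equation}\label{brauer}
\Br(K)\lra\Br(K(X))
\end{equation}
is injective, since the generator of $\Pic(X_{\bar K})$ is defined over $K$.

\subsection{Cycles of odd degree}

\begin{definition}
We say that $X$ has \emph{property (P)} if there exists a quadric $Q$ over $K$, either a smooth conic or the quadric of a $3$-fold Pfister form, such that $X_F$ has a zero-cycle of odd degree for every extension $F/K$ with $Q(F)\ne\emptyset$.
\end{definition}

Of course this holds when $X$ has a zero-cycle of odd degree.

\begin{prop}\label{propP}
Property (P) always holds for $g=7,8,10$.
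\end{prop}

\begin{proof}
For $g=8$ we take the conic associated to $\alpha$. If it has an $F$-point, then $\cU$ is defined over $F$ and $c_2(\cU)\cdot H$ has degree $5$.

For $g=7$ (resp.\ $g=10$) the bundle $\cU$ is defined over $K$. Let $W=H^0(\cU^\vee)^\vee$, and consider the morphism $p:\PP(\cU)\to\PP(W)$. Over $\bar K$ it factors through the invariant smooth quadric, whose dimension is $\dim\PP(\cU)+1$. The top self-intersection of $p^*\cO(1)$ is $c_3(\cU^\vee)=14$ (resp.\ $H^3-2H\cdot c_2(\cU)=6$). So the image of $p$ is a divisor in the quadric, cut by a hypersurface of degree $k$ with $k\deg p=7$ (resp.\ $3$). This image is nondegenerate, hence $k=7$ (resp.\ $3$). In particular it lies on no other quadric, and the invariant quadric is defined by a quadratic form $q$ over $K$.

If $q_F$ has Witt index at least two, the quadric contains a line over $F$. The pull-back of its class is a zero-cycle of odd degree $k$ on $\PP(\cU)_F$, which we can push forward to $X_F$. It remains to relate $q$ to a Pfister form.

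If $g=7$, the isotropic subbundle $\cU$ makes $q$ hyperbolic over $K(X)$. Since $K$ is algebraically closed in $K(X)$ and \eqref{brauer} is injective, $q$ has trivial discriminant and Clifford invariant. By Pfister's theorem on ten-dimensional forms \cite{pfister}, $q$ is the sum of a hyperbolic plane and of a multiple of a $3$-fold Pfister form $\pi$.

If $g=10$, the representation of the Levi factor of $P$ shows that $\cU^\perp/\cU\simeq\mathfrak{sl}(\cU)$ over $\bar K$. The conic bundle defined by $q$ in $\PP(\cU^\perp/\cU)$ is thus geometrically isomorphic to $\PP(\cU)$. The isomorphism is unique because $\cU$ is simple and $\Pic(X_{\bar K})$ is torsion free, so it descends to $K$. Therefore $q$ has Witt index three over $K(X)$, and by \eqref{brauer} its even Clifford algebra is split. For a suitable $c$, the eight-dimensional form $q\perp\langle c\rangle$ then has trivial discriminant and Clifford invariant, so it is a multiple of a $3$-fold Pfister form $\pi$ \cite{pfister}.

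In both cases $q$ has Witt index at least three as soon as $\pi$ is isotropic.
\end{proof}

\subsection{Genus twelve}
This case follows from known birational constructions.

\begin{prop}\label{twelve}
If $g=12$, any class of degree at least $42$ in $\CH_0(X)$ is effective.
\end{prop}

\begin{proof}
The Hilbert scheme of conics on $X$ is a form of $\PP^2$ \cite{kps}, so it splits over an extension $K'$ of degree $1$ or $3$. The double projection from a general $K'$-conic is a birational map from $X_{K'}$ to a smooth quadric $Q\subset\PP^4$ \cite{takeuchi}. The degree is injective on $\CH_0(Q)$ \cite{swan}, so the kernel of the degree on $\CH_0(X)$ is killed by $3$. It is also killed by $H^3=22$, since $X$ becomes rational over the residue field of any closed point \cite{kp}. So a class is determined by its degree.

By the Lang--Nishimura lemma, $X$ and $Q$ have points over the same extensions of $K'$. Hence $X$ has effective cycles of degrees $6$ and $22$. If $X$ has a cycle of odd degree, then $Q(K')\neq\emptyset$ by Springer's theorem, and $X$ has an effective cycle of degree $3$. The claim follows.
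\end{proof}

\section{The Kuznetsov component}\label{sec-ku}

In this section $7\le g\le 10$ and $K\subset\CC$ is finitely generated. For any intermediate field $L$ we let
$$\cD_L=\{E\in D^b(X_L)\;|\;\RHom(\cV_L\oplus\cO,E)=0\}.$$
The algebra $\mathrm{End}(\cV_L)$ is central simple, so the usual mutations give a semiorthogonal decomposition
\begin{equation}\label{sod}
D^b(X_L)=\langle\cD_L,\langle\cV_L\rangle,\cO\rangle,
\end{equation}
whose middle term is generated by an indecomposable summand of $\cV_L$. This decomposition and the Serre functor $S$ of $\cD_L$ are compatible with field extensions.

Kuznetsov proved that $\cD_\CC$ is equivalent, by a Fourier--Mukai functor, to the derived category of a curve of genus $7,3,2$ for $g=7,9,10$ respectively \cite{kuz-hyp}. For $g=8$ it is equivalent to the orthogonal of $\langle\cO,\cO(1)\rangle$ on a smooth cubic threefold \cite{kuz-v14}. In this last case $S^3=[5]$, and the quadratic form $-\chi(v,v)$ is positive definite. In all cases the numerical Grothendieck group of $\cD_\CC$ has rank two.

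\subsection{Stability conditions}
A Bridgeland stability condition is \emph{Serre invariant} if $S$ preserves its $\widetilde{GL}{}^+_2(\RR)$-orbit. We denote phases by $\phi$, and semistable objects are always nonzero.

\begin{prop}\label{stab}
There is a Serre invariant stability condition $\sigma=(\cP,Z)$ on $\cD_\CC$ with the following properties.
\begin{enumerate}
\item $Z$ identifies the numerical Grothendieck group with a lattice in $\CC$.
\item The semistable objects of given class and phase form a bounded family.
\item If $B_1,B_2$ are semistable and $0<\phi(B_2)-\phi(B_1)<\frac23$, then $\Ext^1(B_2,B_1)\ne 0$.
\item Each $\cP(\phi)$ is preserved by $\Aut(\CC/K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\cD_\CC$ is the derived category of a curve of genus $p\ge 2$. We take slope stability, with $Z=-\deg+\sqrt{-1}\,p\,\mathrm{rk}$. Then (1) and (2) are classical. For (3) we may assume that $B_1$ is a sheaf. If $B_2$ is also a sheaf, Riemann--Roch gives $\chi(B_2,B_1)<0$. Otherwise $B_2=E[1]$ for a vector bundle $E$ with $\phi(B_1)-\phi(E)>\frac13$. Slope and phase are related by $\mu=-p\cot(\pi\phi)$, so either $B_1$ is torsion or $\mu(B_1)-\mu(E)>p$. In both cases $\chi(E,B_1)>0$, hence $\Hom(E,B_1)\neq 0$.

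For $g=8$ we take the stability condition constructed in \cite{blms}. It is Serre invariant by \cite{py}, and its moduli stacks are of finite type by \cite{families}; see also \cite[section 2.1]{llpz}. Moving in its orbit, we may suppose that $|Z(v)|^2=-\chi(v,v)$. Then $S$ acts on the central charge by a rotation, so it adds a constant to all phases. This constant is $\frac53$ because $S^3=[5]$.

Let $\theta$ be the oriented angle from $Z(v)$ to $Z(w)$. The symmetric part of $\chi(v,w)$ is $-|Z(v)||Z(w)|\cos\theta$, and its skew part is a constant multiple of $|Z(v)||Z(w)|\sin\theta$. The relation $\chi(v,Sv)=\chi(v,v)$ determines the constant, and we get
$$\chi(v,w)=\frac{2}{\sqrt3}\,|Z(v)|\,|Z(w)|\,\sin\Big(\theta-\frac\pi3\Big).$$
In the situation of (3) this gives $\chi(B_2,B_1)<0$. Comparing phases, $\Ext^i(B_2,B_1)$ vanishes for $i\le 0$, and its dual $\Hom(B_1[i],SB_2)$ vanishes for $i\ge 3$. So $\Ext^1(B_2,B_1)\ne 0$.

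Finally, any $\gamma\in\Aut(\CC/K)$ induces a semilinear exact autoequivalence of $\cD_\CC$, which commutes with $S$. It preserves Hilbert polynomials, hence numerical classes. So $\gamma^*\sigma$ is a Serre invariant numerical stability condition with central charge $Z$. All Serre invariant stability conditions lie in one orbit, by \cite{macri} for curves and by \cite{fp} for cubic threefolds. Therefore $\gamma^*\sigma$ differs from $\sigma$ by an even shift. This shift is zero, as we see by looking at the largest phase of a nonzero object defined over $K$.
\end{proof}

An object of $\cD_L$ will be called semistable if it becomes so over $\CC$. The next statement is an instance of Galois descent for stability conditions, see \cite{sosna}.

\begin{lemma}\label{descent}
If $L$ is big, the Harder--Narasimhan filtration of any $E\in\cD_L$ is defined over $L$.
\end{lemma}

\begin{proof}
The first step $u:A\to E_{L'}$ is defined over a finite Galois extension $L'/L$, with group $G$. By Proposition \ref{stab}(4), for each $\gamma\in G$ there is a unique isomorphism $\gamma^*A\simeq A$ compatible with $u$. These isomorphisms satisfy the cocycle condition, so $G$ acts on the push-forward of $A$ to $X_L$. The category $D^b(X_L)$ is idempotent complete; let $A_0$ be the image of the averaging idempotent. The induced map $A_0\to E$ pulls back to $u$. We conclude by induction, applied to its cone.
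\end{proof}

\subsection{Merging semistable objects}

\begin{prop}\label{merge}
Let $L$ be big, and let $I$ be an interval of length less than $\frac23$. For any semistable objects $B_1,\ldots,B_k\in\cD_L$ with phases in $I$, there is a semistable $B\in\cD_L$, with phase in $I$, such that
$$[B]=[B_1]+\cdots+[B_k]\quad\text{in } K_0(X_L).$$
\end{prop}

\begin{proof}
Call $\sum|Z(B_i)|$ the mass of the collection. Since $Z$ takes its values in a lattice, there are finitely many possible masses below any given bound. So we may suppose that our collection has minimal mass, among those with phases in $I$ and the same sum in $K_0(X_L)$. We claim that its phases are then all equal, so that the direct sum is the required object.

Suppose that $B_1$ and $B_2$ have phases $\phi_1<\phi_2$. Ext groups commute with field extensions, so by Proposition \ref{stab}(3) there is a non-split triangle
$$B_1\lra E\lra B_2$$
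over $L$. The Harder--Narasimhan factors $E_j$ of $E$ are defined over $L$, and their phases lie in $[\phi_1,\phi_2]$. Let $\lambda$ be the real linear form on $\CC$ that equals $1$ at $e^{i\pi\phi_1}$ and $e^{i\pi\phi_2}$. It is greater than $1$ on the open arc between these points. Hence
$$\sum_j|Z(E_j)|\le\lambda(Z(E))=|Z(B_1)|+|Z(B_2)|.$$
By minimality we have equality, so only the phases $\phi_1$ and $\phi_2$ occur. The first factor $E_1$ must then have phase $\phi_2$ and central charge $Z(B_2)$.

Now work over $\CC$, in the heart $\cP(\phi_2-1,\phi_2]$. The kernel of $E_1\to B_2$ belongs to $\cP(\phi_2)$ and embeds in $B_1$, so it vanishes. The cokernel has zero central charge, so it also vanishes. Thus the triangle splits over $\CC$, hence over $L$, a contradiction.
\end{proof}

\subsection{A Euclidean algorithm}
We first need a supply of objects to subtract.

\begin{lemma}\label{supply}
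There exist linearly independent numerical classes $a_1,a_2$ with the following property. For any big $L$, there are semistable objects $A_1,A_2\in\cD_L$ of these classes, such that any nonzero element of $\Gamma_L=\ZZ[A_1]\oplus\ZZ[A_2]\subset K_0(X_L)$ is the class of a semistable object.
\end{lemma}

\begin{proof}
The projections to $\cD_K$ of the line bundles $\cO(jH)$ span the numerical Grothendieck group of $\cD_\CC$ over $\QQ$. Let $A$ be a Harder--Narasimhan factor of one of them, chosen of nonzero rank in the case of a curve. By Lemma \ref{descent}, the semistable objects $S^iA[j]$ are defined over every big field.

For $i_0$ large, the phases of those with $|i|\le i_0$ cut $\RR$ into intervals of length less than $\frac12$. For $g=8$ this is clear, since they form a coset of $\frac13\ZZ$. For a curve, the slopes form an arithmetic progression of step $2p-2$, and the claim follows from the formula $\mu=-p\cot(\pi\phi)$.

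Merge any numbers of copies of two such objects with consecutive phases. We obtain semistable objects whose phases are dense in $\RR$, and whose numerical classes do not depend on $L$. Among them choose $A_1$ and $A_2$ with $\frac13<\phi(A_2)-\phi(A_1)<\frac23$. The gaps between the phases of $A_1,A_2,A_1[1],A_2[1],A_1[2]$ are then all less than $\frac23$, and we apply Proposition \ref{merge} again.
\end{proof}

\begin{lemma}\label{euclid}
There is a constant $c$ such that for any big $L$, the class of any object of $\cD_L$ is congruent modulo $\Gamma_L$ to a sum of at most four classes of semistable objects $B$ with $|Z(B)|\le c$.
\end{lemma}

\begin{proof}
Even shifts do not change classes, so we may move the phases of the Harder--Narasimhan factors into $(0,2]$. Cut this interval into four equal parts, and merge the factors in each part. This reduces us to the case of one semistable object $B$.

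Choose a finite set $D$ of nonzero elements of the lattice $\ZZ Z(a_1)+\ZZ Z(a_2)$, such that any nonzero $z\in\CC$ makes an angle between $0.55\pi$ and $0.6\pi$ with some $d\in D$. There is a constant $c$ such that $|z+d|<|z|$ for any such pair with $|z|>c$. If $|Z(B)|>c$, we apply this to $z=Z(B)$. By Lemma \ref{supply}, $d$ is the central charge of a semistable object $A$ whose class is in $\Gamma_L$. After an even shift, $|\phi(A)-\phi(B)|\le 0.6$. Merging $A$ and $B$ gives a semistable object congruent to $B$, whose central charge is strictly shorter. The process stops since central charges lie in a lattice.
\end{proof}

\begin{theorem}\label{K0}
Let $v$ be a numerical class on $X_\CC$. There exist a scheme $T$ of finite type over $K$, and a class $\xi$ of a perfect complex on $X\times T$ whose fibers have numerical class $v$, with the following property. For any big $L$, any element of $K_0(X_L)$ of numerical class $v$ is equal to $\xi_t$ for some $t\in T(L)$.
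\end{theorem}

\begin{proof}
By \eqref{sod} and Lemma \ref{euclid}, such an element can be written as
$$\sum_{i=1}^k[B_i]+[\cV']+n_1[A_1]+n_2[A_2]+n_3[\cV_L]+n_4[\cO].$$
Here $k\le 4$, the $B_i$ are semistable with $|Z(B_i)|\le c$, and $\cV'$ is a direct summand of $\cV_L$. We may suppose that all phases lie in $(0,2]$. The numerical classes of $A_1,A_2,\cV,\cO$ are independent, so there are finitely many possibilities for the $n_j$, regardless of $L$.

By Proposition \ref{stab}(2), the complexifications of all these objects vary in a bounded family. By generic flatness, so do their cohomology sheaves. Our element is therefore of the form $[\cF^+]-[\cF^-]$, where $\cF^\pm$ are coherent sheaves on $X_L$ with bounded regularity and finitely many possible Hilbert polynomials. Such sheaves are given by $L$-points of a finite union $T_0$ of Quot schemes over $K$. On $X\times T_0\times T_0$ take the difference of the two universal quotients, which are perfect since they are flat over the base. We let $T$ be the union of the connected components where the numerical class is $v$.
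\end{proof}

\section{The Chow groups}

We keep the hypotheses of section \ref{sec-ku}. For any extension $F/K$, let $\iota:\CH_0(X_F)\to K_0(X_F)$ send a closed point to its structure sheaf. We will use two standard consequences of Riemann--Roch without denominators \cite[15.3]{fulton}. First,
\begin{equation}\label{c3}
c_3(\iota(z))=2z.
\end{equation}
Second, a class of rank zero and trivial determinant belongs to the image of $\iota$ if and only if its second Chern class vanishes in $\CH^2(X_F)$; moreover $c_2$ is additive on such classes.

\subsection{Torsion cycles}
Consider the groups
\begin{align*}
C(F)&=\Ker\big(\CH^2(X_F)\to\CH^2(X_{\bar F})\big),\\
N(F)&=\Ker\big(H^3(F,\ZZ/2)\to H^3(F(X),\ZZ/2)\big).
\end{align*}
The first one is torsion, by the usual transfer argument. We compare them by the methods of $\cK_2$-cohomology, as in \cite{ctr, kahn}.

For a smooth variety $Y$, let $N^1H^3(Y,\ZZ/2)$ be the group of \'etale cohomology classes that vanish at the generic point, or equivalently, locally for the Zariski topology. There are functorial exact sequences (\cite{suslin}, see also \cite{ctr})
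\begin{align}
0&\to H^0(Y,\cK_2)/2\lra H^2(Y,\ZZ/2)\lra H^1(Y,\cK_2)[2]\to 0,\label{S1}\\
0&\to H^1(Y,\cK_2)/2\lra N^1H^3(Y,\ZZ/2)\stackrel{\delta}{\lra}\CH^2(Y)[2]\to 0.\label{S2}
\end{align}
Let $h$ be the class of $H$ modulo two. Recall that $H^1(X_{\bar F},\ZZ/2)=0$, and that $H^2(X_{\bar F},\ZZ/2)\simeq\ZZ/2$ is generated by $h$.

\begin{lemma}\label{K2}
The group $H^1(X_F,\cK_2)$ is the direct sum of $H\otimes F^*\simeq F^*$ and of a torsion group without elements of order two.
\end{lemma}

\begin{proof}
Since $H^2(\cO_X)=0$ and the cohomology is torsion free, the kernel and cokernel of $H\otimes\bar F^*\to H^1(X_{\bar F},\cK_2)$ are uniquely divisible \cite[Theorem 2.12]{ctr}. The kernel is killed by $H^3$. The cokernel is torsion by the decomposition of a multiple of the diagonal \cite{bs}, because $X$ is rationally connected. So this map is an isomorphism.

Taking Galois invariants, we get $H^1(X_F,\cK_2)=F^*\oplus G$, where $G$ is the kernel of the restriction to $\bar F$, a torsion group. The last map in \eqref{S1} vanishes on $H^2(F,\ZZ/2)$, whose image has index two by the Hochschild--Serre spectral sequence. So $H^1(X_F,\cK_2)$ has at most one element of order two, which must be $-1\in F^*$.
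\end{proof}

\begin{prop}\label{torsion}
Let $F$ be any extension of $K$.
\begin{enumerate}
\item $\iota:\CH_0(X_F)\to K_0(X_F)$ is injective.
\item $\delta$ induces an isomorphism $N(F)\simeq C(F)[2]$.
\item If $X$ has property (P), the $2$-primary part of $C(F)$ is $C(F)[2]$, and any element of $N(F)$ is a symbol $(a)\cup(b)\cup(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the Brown--Gersten--Quillen spectral sequence \cite{quillen}, the kernel of $\iota$ is generated by the differentials issued from $H^1(X_F,\cK_2)$ and from $H^0(X_F,\cK_1)=F^*$. The latter group survives, since it comes from $K_1(F)$. So does $H\otimes F^*$, which comes from $K_1$ of a hyperplane section. By Lemma \ref{K2}, the elements of $\Ker\iota$ thus have odd order. They are killed by $2$ because of \eqref{c3}, and (1) follows.

Since $h$ is defined over $F$, the Hochschild--Serre spectral sequence gives
$$\Ker\big(H^3(X_F,\ZZ/2)\to H^3(X_{\bar F},\ZZ/2)\big)=H^3(F,\ZZ/2)\oplus\big(h\cup H^1(F,\ZZ/2)\big).$$
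By Lemma \ref{K2} and \eqref{S2}, the second summand is the kernel of $\delta$, and $\delta$ is injective over $\bar F$. The preimage of $C(F)[2]$ by $\delta$ is therefore the sum of $N(F)$ and of this second summand. This proves (2).

An element of $N(F)$ vanishes at every closed point of $X_F$. So $N(F)=0$ when $X_F$ has a zero-cycle of odd degree, and then $C(F)$ has no $2$-torsion. If (P) holds, this happens over an extension of $F$ of degree at most two, which gives the first part of (3) by transfer. It also happens over $F(Q)$, so that $N(F)$ is contained in the kernel of $H^3(F,\ZZ/2)\to H^3(F(Q),\ZZ/2)$. Arason computed this kernel \cite{arason}. It is $(a)\cup(b)\cup H^1(F,\ZZ/2)$ for the conic associated to $(a,b)$, and it is generated by $(a)\cup(b)\cup(c)$ for the Pfister form $\langle\!\langle a,b,c\rangle\!\rangle$.
\end{proof}

\subsection{The vanishing of the second Chern class}
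Fix an integer $d$, and let $(T,\xi)$ be given by Theorem \ref{K0} for the numerical class of $d$ points. Each $\xi_t$ has rank zero and trivial determinant. We call $t\in T(F)$ \emph{good} if $c_2(\xi_t)=0$ in $\CH^2(X_F)$. This condition depends on $F$, and not only on the image of $t$ in $T$. Property (P) allows us to express it by rational points.

\begin{lemma}\label{good}
Suppose that $X$ has property (P). There is a morphism of finite type $M\to T$ such that for any extension $F/K$, any good point of $T(F)$ lifts to $M(F)$, and $c_2(\xi_u)$ is killed by an odd integer for any $u\in M(F)$.
\end{lemma}

\begin{proof}
By noetherian induction we may suppose that $T$ is integral, and it suffices to construct $M$ over a non-empty open subset. So we may assume that $T$ is smooth. We may also assume that the images of the good points are dense, since otherwise $M=\emptyset$ works over an open subset.

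The family of homologically trivial cycles $c_2(\xi)$ defines an Abel--Jacobi morphism from $T_\CC$ to the intermediate Jacobian of $X_\CC$. A cycle that vanishes over some extension of its field of definition already vanishes over the algebraic closure. So this morphism is zero at all the complex points lying over images of good points. These are dense in $T_\CC$, hence the morphism is zero. The Abel--Jacobi map of $X_\CC$ is injective \cite{bs}, and we deduce that $c_2(\xi_\eta)\in C(K(T))$, where $\eta$ is the generic point.

By Proposition \ref{torsion}, there is an odd integer $m$ and a symbol $s=(a)\cup(b)\cup(c)$ in $N(K(T))$ such that $mc_2(\xi_\eta)=\delta(s)$. After shrinking $T$, the functions $a,b,c$ are units and this identity holds on $X\times T$. Pulling back, we get $s_t\in N(F)$ and $mc_2(\xi_t)=\delta(s_t)$ for any $t\in T(F)$. By Proposition \ref{torsion}(2), $mc_2(\xi_t)=0$ if and only if $s_t=0$. By \cite{arason}, this means that the Pfister form $\langle\!\langle a(t),b(t),c(t)\rangle\!\rangle$ is isotropic. So we can take for $M$ the quadric bundle defined by $\langle\!\langle a,b,c\rangle\!\rangle$.
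\end{proof}

\subsection{Boundedness}

\begin{theorem}\label{bounded}
If $X$ has property (P), then $\CH_0(X)$ is bounded.
\end{theorem}

\begin{proof}
By Lemma \ref{big}, we need to bound the size of a class $z\in\CH_0(X_L)$ of degree $d$, for $L$ big. By Theorem \ref{K0}, $\iota(z)=\xi_t$ for some $t\in T(L)$. This point is good, so it lifts to $u\in M(L)$. By noetherian induction, it suffices to prove that any integral closed subscheme of $M$ has a dense open subset $U$, such that the size of $z$ is bounded whenever $u\in U(L)$.

Let $\eta$ be the generic point of such a subscheme. There is an odd integer $m$ such that $c_2(m\xi_\eta)=0$. So there are zero-cycles $z_1,z_2$ on $X_\eta$ with
$$m\xi_\eta=\iota(z_1),\qquad c_3(\xi_\eta)=z_2.$$
Over a small enough smooth $U$, the components of $z_1$ and $z_2$ extend to subschemes of $X\times U$ that are finite and flat over $U$. We may also suppose that the two identities hold in $K_0(X\times U)$ and in $\CH^3(X\times U)$.

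Now let $u\in U(L)$ be such that $\xi_u=\iota(z)$. The first identity and the injectivity of $\iota$ give $mz=z_{1,u}$. The second one and \eqref{c3} give $2z=z_{2,u}$. Hence
$$z=z_{1,u}-\frac{m-1}{2}\,z_{2,u},$$
and the size of the right hand side is bounded independently of $L$ and $u$.
\end{proof}

\begin{theorem}\label{uniform}
There is an integer $N$ with the following property. Let $X$ be a prime Fano threefold of genus $g\ge 7$ over any field of characteristic zero. If $g=9$, suppose that $X$ has a rational point.Then any class of degree at least $N$ in $\CH_0(X)$ is effective.
\end{theorem}

\begin{proof}
For $g=12$ this is Proposition \ref{twelve}. In the other cases property (P) holds, by Proposition \ref{propP} or by hypothesis. We conclude by Theorem \ref{bounded} and Lemma \ref{generic}.
\end{proof}

This proves Theorem \ref{intro-pointless} and one implication of Theorem \ref{intro-main}.

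\begin{remark}
Theorem \ref{K0} and the first two assertions of Proposition \ref{torsion} hold for all threefolds of genus nine. What is missing, when there is no zero-cycle of odd degree, is a description of $C(F)$ precise enough to prove Lemma \ref{good}.
\end{remark}

\section{The double covers}

We now suppose that $2\le g\le 6$. Let $(B,h)$ be a very general complex polarized K3 surface of degree $2g-2$. It is an anticanonical divisor in a smooth del Pezzo threefold $Y$ of degree $g-1$, whose Picard group is generated by a class extending $h$. Indeed, if $B$ is the double plane $z^2=f_6$ we take the hypersurface $z^2=w^3+f_6$ in $\PP(1,1,1,2,3)$. If $B$ is the quartic $f_4=0$ we take the double solid $w^2=f_4$. For $g=4,5,6$, the surface $B$ is a quadric section of a cubic threefold, of an intersection of two quadrics, or of the quintic del Pezzo threefold, respectively.

Let $f\in H^0(Y,2h)$ be an equation of $B$. We denote by $X$ the double cover of $Y_{\CC(t)}$ with equation
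$$y^2=tf.$$
This is a prime Fano threefold of genus $g$. Geometrically it is a sextic double solid, a quartic, an intersection of a quadric and a cubic, an intersection of three quadrics, or a special Gushel--Mukai threefold. It has rational points, since it contains $B_{\CC(t)}$.

\begin{theorem}\label{unbounded}
For any $N$, there exist an extension $L$ of $\CC(t)$ and a class of degree $N$ in $\CH_0(X_L)$ which is not effective.
\end{theorem}

This completes the proof of Theorem \ref{intro-main}. As recalled in the introduction, the failure of such bounds for quartic threefolds was discovered by Voisin \cite{voisin-unb}. The argument below applies to the five families at once.

\subsection{A Brauer class}
The lattice $h^\perp\subset H^2(B,\ZZ)$ contains a hyperbolic plane. Let $b,\gamma$ be a basis of this plane, with $b^2=\gamma^2=0$ and $b\cdot\gamma=1$. We denote by $\beta$ the reduction of $b$ modulo two, and also its image in $\Br(B)$. Let $r$ be the degree of an Azumaya algebra that represents it.

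Let $j:B\to Y$ be the inclusion. The group $H^4(Y,\ZZ)$ is infinite cyclic and $b\cdot h=0$, so
\begin{equation}\label{gysin}
j_*\beta=0\quad\text{in } H^4(Y,\ZZ/2).
\end{equation}
For any extension $F/\CC$, evaluation and corestriction define a homomorphism $\langle\beta,-\rangle:\CH_0(B_F)\to\Br(F)$. Its value on an effective cycle of degree $e$ is represented by an algebra of degree $r^e$.

The next lemma uses the Hodge theoretic method for bounding indices from below, developed in \cite{djp, hotchkiss}.

\begin{lemma}\label{index}
The index of $\beta_n=\sum_{i=1}^n pr_i^*\beta$ over $\CC(B^n)$ is divisible by $2^n$.
\end{lemma}

\begin{proof}
Let $\rho$ be this index. There is a $\beta_n$-twisted coherent sheaf $\cF$ of rank $\rho$ on $B^n$. Consider its twisted Chern character with respect to the $B$-field $\frac12\sum pr_i^*b$ \cite[section 1]{hs}. It is the Chern character of a class in topological K-theory, and it has the form
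$$\eta\cdot\prod_{i=1}^n pr_i^*e^{b/2},$$
where $\eta$ is a sum of rational Hodge classes, with component $\rho$ in degree zero.

Since $\gamma^2=0$, the class $\gamma=e^\gamma-1$ is also the Chern character of a topological class. Moreover $e^{b/2}\gamma\,\mathrm{td}(B)=\gamma+\frac12[pt]$. By the integrality of the index in topological K-theory, we get
$$\int_{B^n}\eta\cdot\prod_{i=1}^n pr_i^*\Big(\gamma+\frac12[pt]\Big)\in\ZZ.$$
Expand the product. A term with $k\ge 1$ factors $\gamma$ is the pairing of $\gamma^{\otimes k}$ with a Hodge class in $H^2(B,\QQ)^{\otimes k}$. Since $B$ is very general, its Hodge group is $SO(h^\perp_\QQ)$ \cite{zarhin}. This group fixes the Hodge classes, and contains a torus that rescales $\gamma$. So all these terms vanish. The remaining term is $\rho/2^n$.
\end{proof}

\subsection{The specialization map}

\begin{lemma}\label{special}
Let $F$ be an extension of $\CC$, and $L=F((t))$. There is a homomorphism $\Lambda:\CH_0(X_L)\to\Br(F)$ such that:
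\begin{enumerate}
\item $\Lambda(x)=\beta(x)$ for any $x\in B(F)\subset X(L)$;
\item if $z$ is effective of degree $N$, the index of $\Lambda(z)$ is at most $r^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $y^2=tf$ defines a model of $X_L$ over $F[[t]]$, with a transversal $A_1$ singularity along $\{y=t=f=0\}\simeq B_F$. Blowing up this locus gives a regular model $\cX$, whose exceptional divisor is a $\PP^1$-bundle $p:E\to B_F$. In the chart $y=fw$, $t=fw^2$ we see that the special fiber is $E+2Y'$, where $Y'\simeq Y_F$ meets $E$ transversally along $B_F$.

For a one-cycle $\Gamma$ on $\cX$, let $\Lambda(\Gamma)=\langle\beta,p_*(E\cdot\Gamma)\rangle$. This only depends on the rational equivalence class of $\Gamma$. If $\Gamma\subset E$, then $E\cdot\Gamma=-2Y'\cdot\Gamma$ in $\CH_0(E)$, so $\Lambda(\Gamma)=0$. If $\Gamma\subset Y'$, the projection formula in \'etale cohomology and \eqref{gysin} give
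$$\Lambda(\Gamma)=\langle\beta,j^*\Gamma\rangle=\langle j_*\beta,\Gamma\rangle=0.$$
By the localization sequence, $\Lambda$ factors through $\CH_0(X_L)$.

The closure of a point $x\in B(F)$ is a section that meets $E$ transversally above $x$, which gives (1). The closure of an effective cycle of degree $N$ meets $E$ in an effective cycle of degree at most $N$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Choose $n$ such that $2^n>r^N$. Let $F=\CC(B^n)$ and $L=F((t))$. The projections define points $x_1,\ldots,x_n\in B(F)$. Fix $o\in B(\CC)$, and consider the cycle of degree $N$
$$z=x_1+\cdots+x_n+(N-n)\,o.$$
Since $\beta(o)=0$, we have $\Lambda(z)=\beta_n$, whose index is at least $2^n$ by Lemma \ref{index}. By Lemma \ref{special}(2), $z$ is not effective.
\end{proof}

\end{document}
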